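\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\upperH}{\mathbb{H}^2}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\img}{\operatorname{Im}}
\newcommand{\trace}{\operatorname{tr}}
\newcommand{\SL}[1][2]{\mathrm{SL}_{#1}(\C)}
\newcommand{\SLR}{\mathrm{SL}_2(\R)}
\newcommand{\PSLR}{\mathrm{PSL}_2(\R)}
\newcommand{\I}{\mathbf{1}}
\newcommand{\Tor}{\operatorname{Tor}}

\begin{document}

\title[The Ruelle zeta function and torsion for Fuchsian groups]{
  The Ruelle zeta function on the imaginary axis
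  and the higher-dimensional Reidemeister torsion
  for Fuchsian groups
}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Yamaguchi's theorem:
  on the unit tangent bundle of a closed hyperbolic $2$-orbifold,
  the Ruelle zeta function twisted by the natural $2N$-dimensional representation
  has absolute value at zero equal to the Reidemeister torsion.
  We approach zero along the imaginary axis.
  There the identity and elliptic terms of the Selberg trace formula
  are geometric series, and termwise integration turns them
  into the logarithms of the determinants which make up the torsion.
  No special function, singular integral or identity for sums of roots of unity is needed.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the geodesic flow on the unit tangent bundle
$M=\Gamma\backslash\PSLR$ of a closed hyperbolic orbifold $\Sigma=\Gamma\backslash\upperH$,
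and the way in which its Ruelle zeta function records the Reidemeister torsion of $M$.
For unitary representations of $\pi_1(M)$ this question goes back to
D.~Fried~\cite{Fried86}; see~\cite{Spilioti26} for a survey of later work.

The covering $\SLR\to M$ gives a representation $\rho:\pi_1(M)\to\SLR$.
Let $\rho_n$ be its $n$-dimensional symmetric power, which is non-unitary for $n\ge2$.
Motivated by the results of W.~M\"uller~\cite{Muller12} on hyperbolic $3$-manifolds,
Y.~Yamaguchi~\cite{Yamaguchi22} compared the Ruelle zeta function $R_{\rho_{2N}}(s)$
with the torsion $\Tor(M;\rho_{2N})$ and obtained the following theorem.

\begin{theorem}[Theorem~\ref{thm:main}]
  \label{thm:intro_main}
  For every cocompact Fuchsian group $\Gamma$ and every $N\ge1$,
  the function $R_{\rho_{2N}}(s)$ is holomorphic and nonzero at $s=0$, and
  \[ |R_{\rho_{2N}}(0)|=\Tor(M;\rho_{2N}). \]
\end{theorem}

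Our purpose is to give a simpler proof.
Suppose that $\Sigma$ has genus $g$, area $\mu$ and $m\ge0$ cone points
of orders $\alpha_1,\dots,\alpha_m$.
Let $h$ be a regular fiber of $M\to\Sigma$, let $c_1,\dots,c_m$ be the exceptional fibers,
and put
\begin{equation}
  \label{eqn:Theta}
  \Theta_n(t)=\det\bigl(\I-\rho_n(h)e^{-2\pi t}\bigr)^{2g-2+m}
  \prod_{j=1}^m\det\bigl(\I-\rho_n(c_j)e^{-2\pi t/\alpha_j}\bigr)^{-1}.
\end{equation}
This is a zeta function for the flow which rotates the fibers.
Cutting $M$ along tori shows that $\Tor(M;\rho_{2N})=\Theta_{2N}(0)$.
Hence Theorem~\ref{thm:intro_main} is the limit $t\to0$ of the next identity.

\begin{theorem}[Theorem~\ref{thm:imaginary}]
  \label{thm:intro_imaginary}
  $|R_{\rho_n}(it)|=e^{n\mu t/2}\,\Theta_n(t)$ for all $n\ge1$ and $t>0$.
\end{theorem}

The proof has two steps.
Write the identity and elliptic terms of the Selberg trace formula together
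as integration against a density $w(r)$.
A parity argument, which does not use the explicit form of $w$, gives
\[ \log|R_{\rho_n}(it)|=2\pi\int_{-n/2}^{n/2}w(t+iy)\,dy. \]
At $t=0$ this path would run through the poles of $w$.
For $t>0$ it lies in a half plane where $w$ is a sum of geometric series,
with one term for each iterate of each fiber.
Integration replaces that term by the trace of the holonomy of the iterate,
with exactly the coefficient that it has in $\log\Theta_n(t)$.
The only analytic facts we quote are Selberg's classical ones:
the untwisted trace formula, and the meromorphic continuation of his zeta function,
which is already needed to define $R_{\rho_{2N}}(0)$.

Let us compare this with the known proofs.
In~\cite{Yamaguchi22} the functional equation of the Selberg zeta function is derived
by residue calculus. Its singular integrals are then evaluated
by partial fractions and sums over roots of unity.
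L.~B\'enard, J.~Frahm and P.~Spilioti~\cite{BFS23} treat all irreducible representations.
They use a trace formula for a non-self-adjoint Laplacian,
followed by an explicit evaluation modeled on~\cite{Fried86}.
J.~Jorgenson, M.~Lee and L.~Smajlovi\'c~\cite{JLS24} give another approach,
through unitary multiplier systems and regularized determinants.
The shortest earlier route that we know is to multiply the values at half-integers
of L.-P.~Teo's formula for $R_{\rho_1}(s)R_{\rho_1}(-s)$ in~\cite[Theorem~3.1]{Teo20}.
That formula is obtained from the regularized determinant of the Laplacian,
the Barnes double gamma function,
and the reflection and multiplication formulas for the gamma function.
(For torsion-free groups, see also~\cite{KK20}, where the double sine function is used.)
Theorem~\ref{thm:intro_imaginary} is equivalent to the cocompact case of Teo's formula,
so what we contribute is the direct derivation and not the identity itself.

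Several ingredients are borrowed.
We keep from~\cite{Yamaguchi22} the expression of $R_{\rho_n}$
as a quotient of Selberg zeta functions, the function $\eta$ below,
and the standard resolvent test function (see~\cite{Hejhal76}).
The formula for the torsion is known~\cite{Fried86,Kitano96,Yamaguchi17};
we include its proof.
Reading it as a zeta value of the fiber flow is an idea found
in~\cite{Fried87} and~\cite{RS12}.
The identity term of the trace formula was related to the round sphere in~\cite{CV90},
in a spirit similar to our expansion of $w$.

\subsection*{Organization}
Section~\ref{sec:preliminaries} fixes the notation, states the trace formula
and carries out the parity argument.
In Section~\ref{sec:main} we determine the holonomies (Subsection~\ref{subsec:rep}),
prove Theorem~\ref{thm:intro_imaginary} (Subsection~\ref{subsec:imaginary})
and deduce Theorem~\ref{thm:intro_main} (Subsection~\ref{subsec:torsion}).
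Subsection~\ref{subsec:asymptotic} recovers the explicit value at zero
and its growth as $N\to\infty$.

\section{Preliminaries}
\label{sec:preliminaries}
Throughout, $\Gamma$ is a discrete cocompact subgroup of $\PSLR$,
possibly with elliptic elements, and we keep the notation of the introduction.
The Gauss--Bonnet theorem reads
\begin{equation}
  \label{eqn:GaussBonnet}
  \frac{\mu}{2\pi}+\sum_{j=1}^m\frac1{\alpha_j}=2g-2+m.
\end{equation}

\subsection{The geodesic flow and the Seifert fibration}
The one-parameter subgroups
\[
a_u=\begin{pmatrix}e^{u/2}&0\\0&e^{-u/2}\end{pmatrix},\qquad
k_u=\begin{pmatrix}\cos(u/2)&\sin(u/2)\\-\sin(u/2)&\cos(u/2)\end{pmatrix}
\]
of $\SLR$ act on $M=\Gamma\backslash\PSLR$ from the right.
The first action is the geodesic flow.
Its prime closed orbits $\gamma$ correspond bijectively to the primitive hyperbolic
conjugacy classes of $\Gamma$, and the period $\ell(\gamma)$ is the translation length.
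The orbits of the second action are the fibers of the Seifert fibration $M\to\Sigma$.
A regular fiber $h$ has period $2\pi$,
and the fiber $c_j$ over the $j$-th cone point has period $2\pi/\alpha_j$.

\subsection{The Ruelle and Selberg zeta functions}
For a finite-dimensional representation $\tau$ of $\pi_1(M)$, these functions are
\[
R_\tau(s)=\prod_\gamma\det\bigl(\I-\tau(\gamma)e^{-s\ell(\gamma)}\bigr),\qquad
Z(s)=\prod_\gamma\prod_{k\ge0}\bigl(1-e^{-(s+k)\ell(\gamma)}\bigr),
\]
where $\gamma$ runs over the prime closed orbits of the geodesic flow.
The first product converges for large $\re s$.
The second converges absolutely for $\re s>1$
and extends meromorphically to $\C$ (see~\cite{Selberg56,Hejhal83}).
It is convenient to put
\[ F(z)=Z(z+1/2),\qquad D(z)=F'(z)/F(z). \]
Differentiating the logarithm of the product and summing over $k$, we get
\begin{equation}
  \label{eqn:D}
  D(z)=\sum_\gamma\sum_{p\ge1}
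  \frac{\ell(\gamma)\,e^{-zp\ell(\gamma)}}{2\sinh(p\ell(\gamma)/2)}
  \qquad(\re z>1/2).
\end{equation}

\subsection{The Selberg trace formula}
Let $1/4+r_k^2$ ($k\ge0$) be the eigenvalues of the nonnegative Laplacian of $\Sigma$.
By Weyl's law they grow linearly in $k$. Define
\begin{equation}
  \label{eqn:w}
  w(r)=\frac{\mu}{4\pi}\,r\tanh\pi r
  +\sum_{j=1}^m\sum_{p=1}^{\alpha_j-1}
  \frac{1}{2\alpha_j\sin(\pi p/\alpha_j)}\,
  \frac{e^{-2\pi pr/\alpha_j}}{1+e^{-2\pi r}}.
\end{equation}
This function is holomorphic outside $i(\Z+1/2)$ and is $O(1+|r|)$ on $\R$.
It is even, because $r\mapsto-r$ exchanges the terms with indices $p$ and $\alpha_j-p$.

\begin{theorem}[{Selberg~\cite{Selberg56}; see~\cite[Chap.~3]{Hejhal76}}]
  \label{thm:trace}
  Suppose that, for some $\delta>0$, the even function $f$ is holomorphic
  and $O((1+|r|)^{-2-\delta})$ on the strip $|\img r|\le1/2+\delta$.
  Put $\hat f(u)=\frac1{2\pi}\int_\R f(r)e^{-iru}\,dr$. Then
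  \[
  \sum_{k\ge0}f(r_k)=\int_\R f(r)w(r)\,dr
  +\sum_\gamma\sum_{p\ge1}
  \frac{\ell(\gamma)\,\hat f(p\ell(\gamma))}{2\sinh(p\ell(\gamma)/2)}.
  \]
\end{theorem}

\subsection{The functional equation}
The next statement is Selberg's functional equation in differential form.
We prove it without computing the integral against $w$.

\begin{proposition}
  \label{prop:parity}
  The function $\eta(z)=F(z)/F(-z)$ satisfies $\eta'(z)/\eta(z)=-4\pi w(iz)$.
  In particular, $\eta$ has no zeros or poles off the real axis.
\end{proposition}

\begin{proof}
  For $\re z>1/2$, apply Theorem~\ref{thm:trace} to
  \[
  f_z(r)=\frac1{r^2+z^2}-\frac1{r^2+1},\qquad
  \hat f_z(u)=\frac{e^{-z|u|}}{2z}-\frac{e^{-|u|}}2.
  \]
  By~\eqref{eqn:D}, the sum over $\gamma$ equals $D(z)/2z-D(1)/2$.
  Since $\int_\R(r^2+z^2)^{-1}dr=\pi/z$, for $z\notin\Z+1/2$ we may write the result as
  \[
  \frac{D(z)+2\pi w(iz)}{2z}
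  =\frac{D(1)}2+\sum_{k\ge0}f_z(r_k)
  -\int_\R\left(\frac{w(r)-w(iz)}{r^2+z^2}-\frac{w(r)}{r^2+1}\right)dr.
  \]
  The right hand side is an even holomorphic function of $z$ on the connected
  set obtained from $\C$ by removing $\Z+1/2$ and the points $\pm ir_k$.
  Indeed, the series converges locally uniformly there, by Weyl's law.
  As $w$ is even, we have $w(r)=W(r^2)$ with $W$ meromorphic.
  The first fraction in the integrand is the difference quotient of $W$
  at $r^2$ and $-z^2$, so it has no singularity where $r^2+z^2=0$.
  Finally, the integrand equals $f_z(r)w(r)-w(iz)/(r^2+z^2)$,
  which is $O(r^{-2})$ as $r\to\pm\infty$, locally uniformly in $z$.

  By the identity theorem, $D(z)+2\pi w(iz)$ is therefore odd.
  Thus $\eta'(z)/\eta(z)=D(z)+D(-z)=-4\pi w(iz)$.
\end{proof}

\section{The Ruelle zeta function and the higher-dimensional torsion}
\label{sec:main}

\subsection{The representations $\rho_n$}
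\label{subsec:rep}
The map $\SLR\to M$ is a regular covering whose deck group is the preimage of $\Gamma$ in $\SLR$.
Let $\rho:\pi_1(M)\to\SLR$ be its monodromy.
Equivalently, view $\pi_1(M)$ as a subgroup of the universal covering group of $\PSLR$
and project to $\SLR$.
Let $\rho_n:\pi_1(M)\to\SL[n]$ be the $(n-1)$-th symmetric power of $\rho$.
If $\rho(c)$ has eigenvalues $\lambda^{\pm1}$, then $\rho_n(c)$ has eigenvalues
$\lambda^{n-1},\lambda^{n-3},\dots,\lambda^{1-n}$.
For $\lambda=e^{i\theta}$ their sum is
\[
\chi_n(\theta)=\frac{\sin n\theta}{\sin\theta},\qquad\text{with}\quad
\chi_n(\pi k)=n(-1)^{(n-1)k}\quad(k\in\Z).
\]

\begin{lemma}
  \label{lemma:holonomy}
  We have $\rho(h)=-\I$. The eigenvalues of $\rho(c_j)$ are $e^{\pm\pi i/\alpha_j}$,
  and those of $\rho(\gamma)$ are $e^{\pm\ell(\gamma)/2}$.
\end{lemma}

\begin{proof}
  Let $b_u$ stand for $a_u$ or $k_u$.
  A closed orbit of period $T$ lifts to a path $xb_u$ ($0\le u\le T$) in $\SLR$.
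  The deck transformation carrying its initial point to its end point is $xb_Tx^{-1}$.
  So the three matrices are conjugate to $k_{2\pi}$, $k_{2\pi/\alpha_j}$ and $a_{\ell(\gamma)}$.
\end{proof}

Consequently, for large $\re s$,
\begin{equation}
  \label{eqn:quotient}
  R_{\rho_n}(s)=\prod_\gamma\prod_{k=0}^{n-1}\bigl(1-e^{-(s-(n-1)/2+k)\ell(\gamma)}\bigr)
  =\frac{F(s-n/2)}{F(s+n/2)}.
\end{equation}
This continues $R_{\rho_n}$ meromorphically to $\C$.
The continuation satisfies $R_{\rho_n}(\bar s)=\overline{R_{\rho_n}(s)}$,
since the product does.

\subsection{The Ruelle zeta function on the imaginary axis}
\label{subsec:imaginary}
Recall the function $\Theta_n$ from~\eqref{eqn:Theta}.

\begin{theorem}
  \label{thm:imaginary}
  For $n\ge1$ and $t>0$, we have $|R_{\rho_n}(it)|=e^{n\mu t/2}\,\Theta_n(t)$.
\end{theorem}

The theorem rests on the following computation.
Fix $n$ and $t>0$, and for an integer $\alpha\ge1$ put
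\[
L(\alpha)=\sum_{k\ge1}\frac{\chi_n(\pi k/\alpha)}{k}\,e^{-2\pi kt/\alpha}\in\R.
\]
Lemma~\ref{lemma:holonomy} and the expansion
$\det(\I-A)=\exp(-\sum_{k\ge1}\trace A^k/k)$ give
\begin{equation}
  \label{eqn:L_det}
  e^{-L(1)}=\det\bigl(\I-\rho_n(h)e^{-2\pi t}\bigr),\qquad
  e^{-L(\alpha_j)}=\det\bigl(\I-\rho_n(c_j)e^{-2\pi t/\alpha_j}\bigr).
\end{equation}

\begin{proposition}
  \label{prop:integral}
  $\displaystyle
  2\pi\int_{-n/2}^{n/2}w(t+iy)\,dy=\frac{n\mu t}2-(2g-2+m)L(1)+\sum_{j=1}^mL(\alpha_j)$.
\end{proposition}

\begin{proof}
  For $\re r>0$, insert $(1+e^{-2\pi r})^{-1}=\sum_{q\ge0}(-1)^qe^{-2\pi qr}$
  into~\eqref{eqn:w}.
  In the elliptic terms put $k=p+q\alpha_j$, so that
  $(-1)^q\sin(\pi p/\alpha_j)=\sin(\pi k/\alpha_j)$. We obtain
  \begin{equation}
    \label{eqn:series}
    2\pi w(r)=\frac{\mu r}2+\mu\sum_{k\ge1}(-1)^k\,re^{-2\pi kr}
    +\sum_{j=1}^m\ \sum_{k\ge1,\ \alpha_j\nmid k}
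    \frac{\pi\,e^{-2\pi kr/\alpha_j}}{\alpha_j\sin(\pi k/\alpha_j)}.
  \end{equation}
  These series converge uniformly on the segment $r=t+iy$, $|y|\le n/2$,
  so we may integrate termwise. On this segment,
  \[
  \int e^{-2\theta r}\,dy=\frac{\sin n\theta}{\theta}\,e^{-2\theta t}\quad(\theta>0),
  \qquad
  \int re^{-2\pi kr}\,dy=-\frac{n(-1)^{nk}}{2\pi k}\,e^{-2\pi kt}.
  \]
  The second formula follows by differentiating the first in $\theta$ at $\theta=\pi k$.
  Hence the first term of~\eqref{eqn:series} contributes $n\mu t/2$,
  and the second contributes $-\frac{\mu}{2\pi}L(1)$.
  The $j$-th elliptic series contributes
  \[
  \sum_{k\ge1,\ \alpha_j\nmid k}\frac{\chi_n(\pi k/\alpha_j)}{k}\,e^{-2\pi kt/\alpha_j}
  =L(\alpha_j)-\frac1{\alpha_j}L(1).
  \]
  By~\eqref{eqn:GaussBonnet}, the coefficients of $L(1)$ add up to $-(2g-2+m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:imaginary}]
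  By~\eqref{eqn:quotient}, we have
  $R_{\rho_n}(s)R_{\rho_n}(-s)=\eta(s-n/2)/\eta(s+n/2)$.
  Take $s=it$, so that $-s=\bar s$, and integrate $\eta'/\eta$
  along the horizontal segment from $it-n/2$ to $it+n/2$.
  Proposition~\ref{prop:parity} and the evenness of $w$ give
  \[
  |R_{\rho_n}(it)|^2=\frac{\eta(it-n/2)}{\eta(it+n/2)}
  =\exp\left(4\pi\int_{-n/2}^{n/2}w(t+iy)\,dy\right).
  \]
  By Proposition~\ref{prop:integral} and~\eqref{eqn:L_det},
  the right hand side is the square of the positive number $e^{n\mu t/2}\Theta_n(t)$.
\end{proof}

\begin{remark}
  For $n=1$, Theorem~\ref{thm:imaginary} and~\eqref{eqn:GaussBonnet} yield,
  by analytic continuation,
  \[
  R_{\rho_1}(s)R_{\rho_1}(-s)
  =(2\sin\pi s)^{2(2g-2+m)}\prod_{j=1}^m\bigl(2\sin(\pi s/\alpha_j)\bigr)^{-2},
  \]
  in agreement with~\cite[Theorem~3.1]{Teo20}.
\end{remark}

\subsection{Comparison with the Reidemeister torsion}
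\label{subsec:torsion}
Now let $n=2N$.
For a finite complex $X$ mapping to $M$, let $C_*(X)$ be its cellular chain complex
with coefficients in $\rho_{2N}$, with the bases given by lifts of the cells.
If $C_*(X)$ is acyclic, write $\Tor(X)$ for its torsion.
As in~\cite{Yamaguchi22}, our convention is that a based complex consisting of
one isomorphism $A:C_{d+1}\to C_d$ has torsion $(\det A)^{(-1)^{d+1}}$.

We use two standard properties (see~\cite{Milnor66,Turaev01}).
First, torsion is invariant under subdivision.
Second, in a short exact sequence $0\to C'\to C\to C''\to0$ of compatibly based complexes,
if two are acyclic then so is the third, and $\Tor(C)=\Tor(C')\Tor(C'')$.
In general these rules hold up to signs, which come from permuting blocks of basis vectors
or changing their signs. Here every block has even size, so no signs occur.
The choice of lifts is irrelevant because $\det\rho_{2N}=1$.

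By Lemma~\ref{lemma:holonomy}, we have $\rho_{2N}(c_j)^{\alpha_j}=\rho_{2N}(h)=-\I$.
So $1$ is not an eigenvalue of $\rho_{2N}(h)$ or of any $\rho_{2N}(c_j)$,
and $\Theta_{2N}$ is continuous and nonzero at $t=0$.

\begin{proposition}
  \label{prop:torsion}
  The complex $C_*(M)$ is acyclic, and $\Tor(M;\rho_{2N})=\Theta_{2N}(0)$.
\end{proposition}

\begin{proof}
  Consider first a product $K\times S^1$, where $K$ is a finite connected complex
  and the circle factor $c$ satisfies $\det(\I-\rho_{2N}(c))\ne0$.
  Build $K$ one cell at a time.
  A $d$-cell of $K$ adds to $K\times S^1$ one cell of dimension $d$ and one of dimension $d+1$,
  and the boundary map of the relative complex is conjugate to $\pm(\rho_{2N}(c)-\I)$.
  Thus $C_*(K\times S^1)$ is acyclic and, with $\chi(K)$ the Euler characteristic,
  \begin{equation}
    \label{eqn:product}
    \Tor(K\times S^1)=\det(\I-\rho_{2N}(c))^{-\chi(K)}.
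  \end{equation}

  Remove from $\Sigma$ small open discs around the cone points and around one regular point.
  The remaining surface $\Sigma_0$ has $\chi(\Sigma_0)=1-2g-m$.
  The part $A$ of $M$ over $\Sigma_0$ is an oriented circle bundle
  over a surface with boundary, so it is $\Sigma_0\times S^1$ with circle factor $h$.
  The part $B$ over the closed discs consists of solid tori $D^2\times S^1$
  with cores $h,c_1,\dots,c_m$.
  The intersection $A\cap B=\partial\Sigma_0\times S^1$ has torsion $1$
  by~\eqref{eqn:product}.
  The exact sequence
  \[ 0\to C_*(A\cap B)\to C_*(A)\oplus C_*(B)\to C_*(M)\to0 \]
  now shows that $C_*(M)$ is acyclic, with torsion
  \[
  \det(\I-\rho_{2N}(h))^{2g-1+m}\cdot
  \det(\I-\rho_{2N}(h))^{-1}\prod_{j=1}^m\det(\I-\rho_{2N}(c_j))^{-1}
  =\Theta_{2N}(0).\qedhere
  \]
\end{proof}

\begin{theorem}
  \label{thm:main}
  The function $R_{\rho_{2N}}(s)$ is holomorphic and nonzero at $s=0$, and
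  $|R_{\rho_{2N}}(0)|=\Tor(M;\rho_{2N})$.
\end{theorem}

\begin{proof}
  By Theorem~\ref{thm:imaginary} and Proposition~\ref{prop:torsion},
  \[
  \lim_{t\to0^+}|R_{\rho_{2N}}(it)|=\Theta_{2N}(0)=\Tor(M;\rho_{2N}).
  \]
  The limit is finite and nonzero,
  so the meromorphic function $R_{\rho_{2N}}$ has neither a pole nor a zero at the origin.
\end{proof}

\subsection{The explicit value and its asymptotic behavior}
\label{subsec:asymptotic}
The explicit value and the limit formula of~\cite{Yamaguchi22} follow at once.

\begin{corollary}
  We have
  \[
  |R_{\rho_{2N}}(0)|=\Tor(M;\rho_{2N})
  =2^{2N(2g-2+m)}\prod_{j=1}^m\prod_{k=1}^N
  \left(2\sin\frac{(2k-1)\pi}{2\alpha_j}\right)^{-2},
  \]
  and $\log\Tor(M;\rho_{2N})=2N\cdot\frac{\mu}{2\pi}\log2+O(1)$ as $N\to\infty$.
\end{corollary}

\begin{proof}
  The matrix $\rho_{2N}(h)$ is $-\I$, and the eigenvalues of $\rho_{2N}(c_j)$
  are $2N$ consecutive odd powers of $e^{\pi i/\alpha_j}$, symmetric under inversion.
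  Substituting them into $\Theta_{2N}(0)$ gives the product formula.
  Any $\alpha_j$ consecutive odd powers are the roots $\omega$ of $x^{\alpha_j}+1$,
  and $\prod_\omega(1-\omega)=2$.
  Hence $\log\det(\I-\rho_{2N}(c_j))=(2N/\alpha_j)\log2+O(1)$,
  and~\eqref{eqn:GaussBonnet} gives the last claim.
\end{proof}

\end{document}
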